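\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\quat}{\mathbb{H}}
\newcommand{\oct}{\mathbb{O}}
\newcommand{\Hy}{{\rm H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mf}{\mathfrak}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{dfn}{Definition}
\newtheorem{question}{Question}
\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\title{Discrete and faithful deformations of cusped hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ballas, Paupert and Will constructed parabolic-preserving deformations of cusped lattices of ${\rm SO}(n,1)$ into ${\rm SU}(n,1)$. They asked whether strongly parabolic-preserving deformations of a cusped rank-one lattice stay discrete and faithful near the inclusion. We prove this for ${\rm SO}(n,1)<{\rm SU}(n,1)$, and for $n\geqslant3$ we characterize the discrete and faithful representations near the inclusion. It follows that their deformations of the figure-eight knot group and of the Bianchi groups, and all bending deformations into ${\rm SU}(n,1)$, are discrete, faithful and geometrically finite for small parameters. The answer is negative for deformations into ${\rm SO}(n+2,1)$, ${\rm SU}(n+1,1)$ and ${\rm Sp}(n,1)$. We decide the question for every pair of simple rank-one groups except ${\rm Spin}(3,1)<{\rm Sp}(m,1)$, $m\geqslant2$.
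\end{abstract}

\section{Introduction}

The subject of this paper is the behavior of a non-cocompact (or \emph{cusped}) lattice $\Gamma$ of a rank-one Lie group $H$ when it is deformed in a larger rank-one group $G$. We are guided by two questions:
\begin{itemize}
\item[(1)] Which representations near the inclusion $\iota:\Gamma\to G$ are discrete and faithful?
\item[(2)] For which pairs $(H,G)$ can this be read off from the cusp groups?
\end{itemize}
Throughout, $X$ is a negatively curved symmetric space, $G={\rm Isom}(X)$, and $Y\subset X$ is a totally geodesic subspace of dimension at least 2. The group $H$ is generated by the transvections along geodesics of $Y$. Every connected non-compact simple subgroup of $G$ arises in this way. A \emph{deformation} is a path $\rho_t$, $|t|<\varepsilon$, of pairwise non-conjugate representations with $\rho_0=\iota$. Paths lift to finite covers, so we pass freely between groups such as ${\rm PU}(n,1)$ and ${\rm SU}(n,1)$.

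For cocompact lattices every representation near $\iota$ is discrete and faithful, by a theorem of Guichard \cite{Gui}. For cusped lattices Thurston's Dehn surgery deformations show that some condition on the cusps is needed. Bowditch \cite{Bo2} studied such conditions in real hyperbolic space. He proved stability when all cusps have rank at least $\dim X-2$, and gave examples of infinite covolume where it fails. Ballas, Paupert and Will adopted his condition in the following form.

\begin{dfn}[\cite{BPW}] A representation of $\Gamma$ is \emph{parabolic-preserving} if it sends parabolic elements to parabolic elements, and elliptic elements with a fixed point at infinity to elements of the same kind. It is \emph{strongly parabolic-preserving} if, in addition, every cusp group has discrete image.
\end{dfn}

\begin{question}[\cite{BPW}]\label{Q} Must a strongly parabolic-preserving deformation of a cusped lattice $\Gamma<H$ into $G$ be discrete and faithful near $\iota$?
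\end{question}

The main results of \cite{BPW} (Theorems 3, 4 and 5 there) give parabolic-preserving deformations into ${\rm SU}(n,1)$ of the figure-eight knot group, of infinitely many manifold groups in each dimension $n\geqslant3$, and of the Bianchi groups. Whether these are discrete and faithful near $\iota$ is left open. We prove that they are, and we answer Question~\ref{Q} for all pairs outside one family.

\begin{thm}\label{main} Assume that $Y$ is not a $3$-dimensional subspace of a quaternionic line in $X=\Hy^m_\quat$, $m\geqslant2$. Consider the following cases:
\begin{enumerate}
\item $Y$ has non-constant curvature;
\item $Y=\Hy^n_\R$, and $X=\Hy^n_\R$ or $\Hy^{n+1}_\R$;
\item $Y=\Hy^n_\R$ is totally real in $X=\Hy^n_\C$;
\item $Y$ is a quaternionic line in $\Hy^m_\quat$, or has codimension at most $1$ in an octonionic line of $\Hy^2_\oct$.
\end{enumerate}
In these cases, for every cusped lattice $\Gamma<H$, all strongly parabolic-preserving representations close enough to $\iota$ are discrete, faithful and geometrically finite. In every other case some cusped lattice $\Gamma<H$ has a deformation $\rho_t$ which is strongly parabolic-preserving for all $t$ and non-discrete for all $t>0$.
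\end{thm}

In case 3 there is an explicit criterion. For a cusp group $P$ we write $P_0$ for its subgroup of unipotent elements. A holomorphic isometry preserving a horosphere of $\Hy^n_\C$ has a \emph{rotational part} in ${\rm U}(n-1)$.

\begin{thm}\label{criterion} Let $\Gamma<{\rm SO}^0(n,1)$ be a cusped lattice, $n\geqslant2$. For $\rho:\Gamma\to{\rm PU}(n,1)$ close enough to $\iota$, the following are equivalent:
\begin{itemize}
\item[(a)] $\rho$ is strongly parabolic-preserving;
\item[(b)] each $\rho(P_0)$ preserves a horosphere, and its rotational parts fix a common complex hyperplane of $\C^{n-1}$ pointwise.
\end{itemize}
They imply that $\rho$ is discrete, faithful and geometrically finite. If $n\geqslant3$, they hold if and only if $\rho$ is discrete and faithful.
\end{thm}

In Section~\ref{knots} we apply this to knot groups.

\begin{thm}\label{knot} Let $\Gamma<{\rm SO}^0(3,1)$ be a hyperbolic knot group. Every representation into ${\rm PU}(3,1)$ which is close enough to $\iota$ and sends the meridian to a unipotent element is discrete, faithful and geometrically finite. In particular this holds for the representations $\rho_u$ of the figure-eight knot group in \cite[Theorem 3]{BPW}, for all $u$ in an arc of ${\rm U}(1)$ around $1$.
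\end{thm}

Section~\ref{bending} treats the bending deformations of Johnson and Millson \cite{JM}. We assume nothing about the shape of the cusps, or about how often the hypersurfaces enter them.

\begin{thm}\label{bend} Let $\Gamma<{\rm SO}^0(n,1)$ be a cusped lattice, $n\geqslant3$. Let $\Sigma_1,\dots,\Sigma_k$ be disjoint, connected, embedded, two-sided totally geodesic hypersurfaces of finite volume in $\Hy^n_\R/\Gamma$. For $t\in\R^k$ near $0$, the bending representations $\rho_t:\Gamma\to{\rm SU}(n,1)$ are strongly parabolic-preserving, discrete, faithful and geometrically finite. They are pairwise non-conjugate in ${\rm SU}(n,1)$, and Zariski-dense for $t\neq0$.

For every $k$, every cusped arithmetic hyperbolic $n$-manifold has a finite cover containing $k$ such hypersurfaces.
\end{thm}

\begin{thm}\label{bianchi} For every squarefree $d\neq1,3$, bending the Bianchi group ${\rm Bi}(d)$ into ${\rm SU}(3,1)$ along the modular surface by an angle $t$ gives a strongly parabolic-preserving representation whenever $|t|<\pi$. It is discrete, faithful and geometrically finite for small $t$.
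\end{thm}

Strong parabolic-preservation was obtained in \cite{BPW} only for $d\equiv1,2$ mod $4$. The counterexamples in Theorem~\ref{main} are built in Section~\ref{nondiscrete}.

\medskip
{\bf Remarks:}
\begin{itemize}
\item Strong convergence on the cusp groups is known to imply stability. This is due to McMullen \cite{McM} in real hyperbolic space, and to Guilloux--Weisman \cite{GW} and Weisman \cite{We} in rank one. Proposition~\ref{global} is a special case of Weisman's theorem, and we include a short proof. The new point is to decide when the cusp groups do converge strongly.
\item Case 2 of Theorem~\ref{main} is Bowditch's, and our counterexamples adapt his idea of a screw motion with very small pitch. Much of case 1 also follows from rigidity theorems \cite{Co,KM}; compare \cite{BG} for $X=Y$. Case 4 follows the strategy of Kim and Pansu \cite{KP}.
\item The preprint \cite{BPW0} asserted that small parabolic-preserving deformations are always discrete and faithful. This is not retained in \cite{BPW}, and Theorem~\ref{main} shows that it fails even under the stronger hypothesis.
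\item We do not decide the excluded pair ${\rm Spin}(3,1)<{\rm Sp}(m,1)$. A rigidity statement for $m=2$ appears in \cite{KP}. Its proof uses smooth dependence of the parabolic fixed points, which we could not establish for all the deformations allowed here.
\end{itemize}

\section{Background on hyperbolic spaces and their cusps}

We refer to \cite{CG} for the geometry of $X$, whose curvature we normalize to be at most $-1$.

\medskip
{\bf Horospheres:} Fix $o\in X$ and $\xi\in\partial X$. The isometries preserving the horospheres at $\xi$ form a group $NK$, where $K$ is the compact stabilizer of $o$ and $\xi$, and $N$ is nilpotent. We have $\mf n=\mf v\oplus\mf z$ with $\mf z=[\mf v,\mf v]$ central, and $K$ acts orthogonally on both summands. Put $T_{(z,v)}=\exp(z+v)$. For $X=\Hy^m_\K$ with $\K=\R,\C,\quat$ we have $\mf v=\K^{m-1}$, $\mf z=\im\K$, and we scale $v$ so that
$$T_{(z,v)}T_{(z',v')}=T_{(z+z',\,v+v'+\frac12\im(z^*z'))}.$$
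For $\K=\C$ we identify $\mf z$ with $\R$. We call $R\in K$ the rotational part of $T_{(z,v)}R$. The distance by which this element moves $o$ is a proper function of $(z,v)$, independent of $R$.

A parabolic isometry preserves the horospheres at its fixed point, and so does every isometry commuting with it.

\begin{lem}\label{screw} In the complex case:
\begin{enumerate}
\item Let $R={\rm Diag}(e^{i\theta_j})$, with no entry equal to $1$. Then $T_{(z,v)}R$ and $RT_{(z,v)}$ are conjugate under $N$ to $T_{(0,v')}R$, where
$$v'=v+\tfrac14\textstyle\sum_j|z_j|^2\cot(\theta_j/2).$$
They are elliptic if $v'=0$ and parabolic otherwise.
\item For $\mf v=\C$ and $\theta\neq0$, the one-parameter group generated by $i\theta+\beta+c\in\mf k\oplus\mf v\oplus\mf z$ has coordinates
$$z(s)=\beta\,\frac{e^{i\theta s}-1}{i\theta},\qquad v(s)=cs+\frac{|\beta|^2}{2\theta^2}(\theta s-\sin\theta s).$$
\end{enumerate}
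\end{lem}

\Pf For 1, the two elements are conjugate by $T_{(z,v)}$. With $w=(1-R)^{-1}z$ we have $T_{(w,0)}^{-1}T_{(z,v)}RT_{(w,0)}=T_{(0,v')}R$, where $v'=v-\frac12\im(w^*z)$. Now use $(1-e^{-i\theta})^{-1}=\frac12-\frac i2\cot\frac\theta2$. For 2, solve $\dot z=e^{i\theta s}\beta$ and $\dot v=c+\frac12\im(\bar z\dot z)$. \EPf

{\bf Totally geodesic subspaces:} We regard $\Hy^1_\K$ as a real hyperbolic space. If $X=\Hy^m_\K$ with $\K\neq\R$ and $m\geqslant2$, then a subspace $Y$ of constant curvature is either totally real or contained in a $\K$-line. Within each type it is determined up to congruence by its dimension \cite{CG,Wo}.

\medskip
{\bf Cusp groups:} A cusped lattice $\Gamma<H$ preserves a locally finite family of disjoint open horoballs of $Y$, and acts cocompactly on their complement. Their stabilizers are the cusp groups, which form finitely many conjugacy classes \cite{GR}. If $P$ is the cusp group at $\xi$ and $o\in Y$, then $P_0$ is normal of finite index in $P$, and is a cocompact lattice in $N_Y=N\cap H$.

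A set $\mathcal S$ of homomorphisms from a group to $G$ is \emph{uniformly proper} if, for each $R>0$, the elements $p$ with $d(o,\rho(p)o)\leqslant R$ for some $\rho\in\mathcal S$ form a relatively compact set. A single representation of a discrete group is proper exactly when it has finite kernel and discrete image.

\begin{lem}\label{spp} A representation $\rho$ close to $\iota$ is strongly parabolic-preserving if and only if, for every cusp, $\rho|_{P_0}$ is proper and $\rho(P_0)$ preserves a horosphere. In that case $\rho(P)$ preserves the same horosphere.
\end{lem}

\Pf If $\rho$ is strongly parabolic-preserving, it is injective on $P_0$ with discrete image. A non-trivial central element of $P_0$ has parabolic image, so $\rho(P_0)$ preserves a horosphere.

Conversely, under the stated conditions the non-trivial elements of $\rho(P_0)$ are parabolic with a common fixed point. Since $P_0$ is normal of finite index, $\rho|_P$ is proper and $\rho(P)$ preserves the horospheres at that point. So elements of infinite order in $P$ have parabolic image. Elements of finite order in $\Gamma$ form finitely many conjugacy classes, and each is sent to a conjugate of itself when $\rho$ is close to $\iota$. \EPf

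\section{Deformations of the cusp groups}

\subsection{From the cusp groups to the lattice}

We use Bowditch's characterization of geometrical finiteness: the thick part of the convex core is compact \cite{Bo1}.

\begin{prop}\label{global} Let $\mathcal S\subset{\rm Hom}(\Gamma,G)$. Suppose that for each cusp group $P$ the restrictions $\mathcal S|_P$ are uniformly proper, and each $\rho(P)$, $\rho\in\mathcal S$, preserves a horosphere. Then every $\rho\in\mathcal S$ close enough to $\iota$ is discrete, faithful and geometrically finite.
\end{prop}

\Pf Let $Y_0\subset Y$ be the complement of the horoballs. Take $o\in Y_0$, and $D$ such that $Y_0$ lies within $D$ of $\Gamma o$. Write $(x|x')_y$ for the Gromov product. By the local-to-global principle for broken geodesics \cite[Chapter 5]{GH}, there is $\lambda\geqslant1$ with the following property. If $x_0,\dots,x_J\in X$ satisfy
\begin{equation}\label{chain}
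d(x_{i-1},x_i)\geqslant\lambda,\qquad (x_{i-1}|x_{i+1})_{x_i}\leqslant3D+1,
\end{equation}
then $d(x_0,x_J)\geqslant\frac12\sum d(x_{i-1},x_i)$, and $[x_0,x_J]$ lies within $\lambda$ of the broken geodesic. Put $L=\lambda+2D+1$.

Given $\gamma\in\Gamma$, mark points on $[o,\gamma o]$ as follows. Start with $y_0=o$, and let $y_i$ be the first point of $Y_0$ at distance at least $L$ beyond $y_{i-1}$. Stop at $y_J$ when $d(y_J,\gamma o)<L$. Choose $\gamma_i\in\Gamma$ with $d(\gamma_io,y_i)\leqslant D$ and $\gamma_0=1$, and put $s_i=\gamma_{i-1}^{-1}\gamma_i$. Then
\begin{equation}\label{steps}
d(o,s_io)\geqslant\lambda+1,\qquad (s_i^{-1}o|s_{i+1}o)_o\leqslant3D.
\end{equation}
Either $d(y_{i-1},y_i)=L$, or $y_i$ lies on the boundary of a horoball which comes within $L$ of $y_{i-1}$. The horoballs are locally finite, and each cusp group is cocompact on its horosphere. So there is a finite symmetric set $F\ni1$, independent of $\gamma$, such that $\gamma_J^{-1}\gamma\in F$ and all $s_i$ lie in $S=\bigcup_PFPF$. Here $P$ runs over representatives of the cusps.

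We claim that $\rho(s)o\to so$ in $X\cup\partial X$, uniformly in $s\in S$, as $\rho\to\iota$ in $\mathcal S$. It suffices to consider $\rho_k\to\iota$ and $s_k=fp_kf'$ with $f,f'$ fixed and $p_k\to\infty$ in $P$. The center of the horosphere preserved by $\rho_k(P)$ tends to $\xi$, the only fixed point of $P$. The points $\rho_k(p_k)o$ lie on the horospheres through $o$ with these centers, and leave every compact set. Hence they tend to $\xi$. So $\rho_k(s_k)o$ and $s_ko$ both tend to $f\xi$, proving the claim.

The functions $d(o,\cdot)$ and $(\cdot|\cdot)_o$ extend continuously to the compactification, with values in $[0,\infty]$. By (\ref{steps}), for $\rho\in\mathcal S$ close to $\iota$ and for all $\gamma$, the points $x_i=\rho(\gamma_i)o$ satisfy (\ref{chain}). A bound on $d(o,\rho(\gamma)o)$ therefore bounds $J$ and each $d(o,\rho(s_i)o)$. As $\rho$ is proper on the cusp groups, this leaves finitely many $\gamma$. So $\rho$ is proper. Its kernel is a finite normal subgroup of $\Gamma$, hence lies in the finite center of $H$, and is trivial for $\rho$ close to $\iota$.

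Finally, let $r_P$ be the ray from $o$ to the fixed point of $\rho(P)$. By thinness of triangles, $[o,\rho(p)o]$ stays uniformly close to $r_P\cup\rho(p)r_P$ for $p\in P$. So all geodesics between points of $\rho(\Gamma)o$ stay uniformly close to $\rho(\Gamma)\bigcup_Pr_P$. The convex hull of a quasiconvex set lies in a bounded neighborhood of it \cite[\S2.5]{Bo1}. Hence the convex core lies within some distance $R$ of the images of the rays $r_P$. Take a parabolic element of $\rho(P)$. Its displacement on $R$-balls centered far out along $r_P$ converges to that of its rotational part on the $R$-ball at $o$. After passing to a power, this is as small as we like. So the thick part of the convex core is compact. \EPf

\subsection{A normal form}

Fix a cusp, and let $\mf n_Y$ be the Lie algebra of $N_Y$.

\begin{lem}\label{log} Every $\rho:P_0\to G$ close to the inclusion extends to a homomorphism $\Phi:N_Y\to G$ whose differential $\phi$ is close to the inclusion. If $\rho(P_0)\subset NK$, then $\Phi(N_Y)\subset NK$.
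\end{lem}

\Pf The exponential maps of $G$ and $NK$ are local diffeomorphisms at nilpotent elements. So there is a continuous logarithm near each unipotent element, given in the adjoint representation by the usual power series. It is additive on commuting elements.

Choose generators $p_i$ of $P_0$ whose logarithms form a basis of $\mf n_Y$, and which include a basis of the center of $P_0$. Then $p_ip_jp_i^{-1}p_j^{-1}=\prod_lp_l^{a_{ijl}}$ with the $p_l$ central, and $[\log p_i,\log p_j]=\sum_la_{ijl}\log p_l$. Put $x_i=\log\rho(p_i)$ and $x_{ij}=\sum_la_{ijl}x_l$. Taking logarithms in the relations gives
$$\Ad\rho(p_i)\,x_j=x_j+x_{ij},\qquad \Ad\rho(p_i)\,x_{ij}=x_{ij}.$$
The series for $\ad x_i=\log\Ad\rho(p_i)$ then gives $[x_i,x_j]=x_{ij}$. So $\log p_i\mapsto x_i$ is a Lie algebra homomorphism, and we integrate it. \EPf

Suppose that $\rho(P_0)$ preserves a horosphere. Its center is close to $\xi$, so after a conjugation close to the identity we may assume $\rho(P_0)\subset NK$. Such conjugations do not affect uniform properness. Write
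$$\phi(x)=A(x)+b(x)+c(x)\in\mf k\oplus\mf v\oplus\mf z.$$
The subalgebra $\mf t=A(\mf n_Y)$ of $\mf k$ is nilpotent, hence abelian. Let $\mf n_0=\mf v_0\oplus\mf z_0$ be the subalgebra of $\mf n$ annihilated by $\mf t$, and let $b_0$ be the orthogonal projection of $b$ to $\mf v_0$. Projection to $\mf v_0$ is a homomorphism on $N\exp\mf t$. Therefore
\begin{equation}\label{coord}
\text{the $\mf v_0$-coordinate of $\Phi(\exp x)$ is $b_0(x)$.}
\end{equation}

\begin{lem}\label{normal} There are $h\in N$, $w\in\mf v$ and a homomorphism $\nu=b_0+c_0:\mf n_Y\to\mf n_0$ such that
$$\Ad(h)\phi(x)=A(x)+\nu(x),\qquad b(x)=b_0(x)+A(x)w.$$
If $\rho|_{P_0}$ is proper, then $\nu$ is injective.
\end{lem}

\Pf Choose $x_0$ such that the kernel of $A(x_0)$ on $\mf n$ is $\mf n_0$. Conjugation by $\exp w$, $w\in\mf v$, replaces $b(x)$ by $b(x)-A(x)w$. Conjugation by $\exp\mf z$ acts on $c$ in the same way and leaves $b$ unchanged. So we can move $\phi(x_0)$ into $\mf t\oplus\mf n_0$. The generalized kernel of $\ad\phi(x_0)$ on $\mf t\oplus\mf n$ is then $\mf t\oplus\mf n_0$. It contains $\phi(\mf n_Y)$, because $\mf n_Y$ is nilpotent. Since $\mf t$ commutes with $\mf n_0$, the $\mf n_0$-component $\nu$ is a homomorphism.

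If $\nu(x)=0$ with $x\neq0$, then $\Phi(\exp\R x)$ is bounded. As $P_0$ is cocompact in $N_Y$, the restriction $\rho|_{P_0}$ is not proper. \EPf

\subsection{Deformations into ${\rm SU}(n,1)$}\label{complex}

{\em Proof of Theorem~\ref{criterion}}. Here $\mf n_Y=\R^{n-1}\subset\C^{n-1}=\mf v$. Under either (a) or (b), the group $\rho(P_0)$ preserves a horosphere, so the notation above applies. For $\rho$ close to $\iota$ and all $x\in\R^{n-1}$ we have
\begin{equation}\label{close}
|b(x)|\geqslant|x|/2,\qquad|c(x)|\leqslant|x|,\qquad\|A(x)\|\leqslant|x|/32.
\end{equation}
Let $r$ be the complex codimension of $\mf v_0$. The generators $\rho(p_i)$ have rotational parts $\exp A(\log p_i)$, with $A(\log p_i)$ small. Their common fixed space is thus $\mf v_0$, and (b) says that $r\leqslant1$.

The image of $\nu$ is abelian, so $b_0(\R^{n-1})$ is isotropic for the symplectic form $\im(z^*z')$ on $\mf v_0$. Hence
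\begin{equation}\label{rank}
{\rm rank}_\R\,b_0\leqslant n-1-r,\qquad{\rm rank}_\R\,\nu\leqslant n-r.
\end{equation}
If (a) holds then $\nu$ has rank $n-1$, by Lemmas~\ref{spp} and \ref{normal}. So $r\leqslant1$, which is (b).

We now show that the homomorphisms $\Phi$ satisfying (\ref{close}) and $r\leqslant1$ are uniformly proper. If $r=0$ this follows from (\ref{coord}), since $b_0=b$. Let $r=1$. Then $A(x)$ acts on the line $\mf v_0^\perp$ by $i\chi(x)$, for a real linear form $\chi$. By (\ref{rank}) there is a unit vector $e$ with $b_0(e)=0$. Since $b(e)=A(e)w$ is non-zero, so is $\theta=\chi(e)$.

Write $x=x'+se$ with $\chi(x')=0$, and suppose that $\Phi(\exp x)$ moves $o$ by at most $R$. We have $b_0(x)=b(x')$, so (\ref{coord}) and (\ref{close}) bound $|x'|$ in terms of $R$. Hence $\Phi(\exp se)$ is bounded in terms of $R$. Its coordinates are given by Lemma~\ref{screw}, with $|\beta|\geqslant\frac12$, $|c|\leqslant1$ and $|\theta|\leqslant\frac1{32}$. If $|\theta s|\leqslant\pi$, then
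$$|z(s)|\geqslant\tfrac2\pi|\beta s|\geqslant|s|/\pi.$$
If $|\theta s|\geqslant\pi$, then $|\theta s-\sin\theta s|\geqslant|\theta s|/2$, so
$$|v(s)|\geqslant\Big(\frac1{16|\theta|}-1\Big)|s|\geqslant|s|.$$
In both cases $|s|$ is bounded in terms of $R$ alone.

So the representations near $\iota$ which satisfy (b) are uniformly proper on each $P_0$, and hence on each $P$. They satisfy (a) by Lemma~\ref{spp}. They are discrete, faithful and geometrically finite by Proposition~\ref{global}.

Lastly, let $n\geqslant3$ and let $\rho$ be discrete and faithful. The group $\rho(P_0)\simeq\Z^{n-1}$ is discrete, abelian and not virtually cyclic, so it contains no loxodromic element. It is torsion-free, so it contains a parabolic element, and thus preserves a horosphere. Lemma~\ref{spp} gives (a). \EPf

\subsection{Deformations in other rank-one pairs}

\begin{prop}\label{heis} If $Y$ has non-constant curvature, every representation close enough to $\iota$ is discrete, faithful and geometrically finite.
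\end{prop}

\Pf We have $\mf n_Y=\mf v_Y\oplus\mf z_Y$ with $\mf z_Y=[\mf n_Y,\mf n_Y]\neq0$, and no non-zero vector of $\mf v_Y$ is central. By Lie's theorem $\ad\phi(\zeta)$ is nilpotent for $\zeta\in\mf z_Y$. So $\Phi(\exp\zeta)$ is parabolic for $\zeta\neq0$. It commutes with $\rho(P_0)$, which therefore preserves a horosphere.

The maps $A$ and $b_0$ vanish on $\mf z_Y$. Since $\Ad(h)$ fixes $\mf z$ pointwise, Lemma~\ref{normal} gives
$$\phi([x,y])=[b_0(x),b_0(y)]\in\mf z\qquad(x,y\in\mf v_Y).$$
As $\phi$ is close to the inclusion, $b_0$ is uniformly bounded, and the left side has norm at least $\frac12|[x,y]|$. Maximizing over unit vectors $y$ gives $|b_0(x)|\geqslant a|x|$, with $a>0$ independent of $\rho$. By (\ref{coord}), a bound on $\Phi(\exp(x+\zeta))$ bounds $x$. It then bounds $\Phi(\exp\zeta)=\exp\phi(\zeta)\in\exp\mf z$, and hence $\zeta$. This is uniform properness, and Lemma~\ref{spp} and Proposition~\ref{global} apply. \EPf

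\begin{prop}\label{lines} The conclusion of Theorem~\ref{main} holds in cases 2 and 4.
\end{prop}

\Pf Let $\rho$ be strongly parabolic-preserving and close to $\iota$. In case 2 we have $\mf z=0$, so $b_0=\nu$ is injective and $\dim\mf v_0^\perp\leqslant1$. This dimension is even, so $A=0$. Thus $\Phi(\exp x)$ is the translation by $b(x)$, and uniform properness is clear.

In case 4, let $\mathcal L$ be the line containing $Y$. Let $\mf q$ be the tangent space at $\mathcal L$ to the manifold of all lines. Lemma~\ref{vanish} below gives $H^1(\Gamma,\mf q)=0$. By Stowe's theorem \cite{St}, a fixed point $p$ of a smooth action of a finitely generated group $\Gamma$ persists under small perturbations when $H^1(\Gamma,T_p)=0$. So $\rho$ preserves a line close to $\mathcal L$, which we may take to be $\mathcal L$ after a small conjugation. The action of $\rho(P_0)$ on the real hyperbolic space $\mathcal L$ is proper and preserves a horosphere, and $Y$ has codimension at most 1 in $\mathcal L$. The argument of case 2 gives uniform properness. In both cases Proposition~\ref{global} concludes. \EPf

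\begin{lem}\label{vanish} If $Y=\Hy^n_\R$ lies in a quaternionic or octonionic line and $n\geqslant4$, then $H^1(\Gamma,\mf q)=0$.
\end{lem}

\Pf Rescale $Y$ to curvature $-1$, and view $T_oY$ as a space of infinitesimal transvections. For a unit vector $y$, the eigenvalues of $\ad y$ on $\mf g$ are $0,\pm\frac12,\pm1$, and $\mf q$ is identified with the sum of the $\pm\frac12$-eigenspaces. So the operators $\sigma(y)=2\ad y|_{\mf q}$ satisfy $\sigma(y)^2=|y|^2$, and anticommute for orthogonal vectors. We use the following fact twice.

\smallskip
$(*)$ \emph{Let $\sigma_1,\dots,\sigma_k$ be anticommuting involutions, $k\geqslant3$. If $\sigma_iw_j=\sigma_jw_i$ for all $i,j$, then all $w_i$ vanish.}
\smallskip

Indeed, multiplying by $\sigma_i\sigma_j$ gives $\sigma_iw_i=-\sigma_jw_j$ for $i\neq j$, and three distinct indices force these vectors to be zero.

Restriction to a finite-index subgroup is injective on $H^1$. So we may assume that $\Gamma$ is torsion-free with unipotent cusp groups. Let $u$ be a cocycle and $P$ a cusp group. Split $\mf q=\mf q_-\oplus\mf q_+$ by the transvection towards $\xi$. An element $x\in\mf n_Y$ kills $\mf q_+$. It maps $\mf q_-$ to $\mf q_+$ by $\sigma(y)$, where $y$ is the projection of $x$ to $T_oY$. The $\mf q_-$-component of $u|_P$ is therefore additive, and extends to a linear map $u_-$ on $\mf n_Y$. Since $P$ is abelian, $[x,u_-(x')]=[x',u_-(x)]$. By $(*)$ with $k=n-1$, we get $u_-=0$.

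So $u|_P$ is a homomorphism to $\mf q_+$. Over the cusp it is represented by a 1-form $\sum w_i\,dx_i$ with constant $w_i\in\mf q_+$. Give the flat bundle its standard metric, induced by the Cartan involutions. At height $h$ in the upper half-space, $|dx_i|=h$ and $|w_i|$ is proportional to $h^{-1/2}$. Since $\int_1^\infty h\cdot h^{-n}dh<\infty$, this form is $L^2$. Using cut-off functions, we represent $[u]$ by a closed $L^2$ form on $Y/\Gamma$.

For compactly supported 1-forms, the formula of Matsushima and Murakami \cite{MM} gives
$$\|d\omega\|^2+\|d^*\omega\|^2\geqslant\|S\omega\|^2,\qquad(S\omega)(y,y')=[y,\omega(y')]-[y',\omega(y)].$$
By $(*)$ the algebraic operator $S$ is injective, so the right side is at least $a\|\omega\|^2$ for a constant $a>0$. On a complete manifold such an estimate makes every closed $L^2$ 1-form exact (\cite{AV}; see also \cite{MP}). Hence $[u]=0$. \EPf

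\section{Deformations of knot groups into ${\rm SU}(3,1)$}\label{knots}

\begin{prop}\label{unip} Let $\Gamma<{\rm SO}^0(n,1)$ be a cusped lattice, $n\geqslant3$, and fix a basis of $P_0$ for each cusp. Suppose that $\rho:\Gamma\to{\rm PU}(n,1)$ is close enough to $\iota$ and sends all but at most one element of each basis to unipotent elements. Then $\rho$ is discrete, faithful and geometrically finite.
\end{prop}

\Pf The abelian group $\rho(P_0)$ contains a non-trivial unipotent element, so it preserves a horosphere. In the notation of Section~\ref{complex}, $A$ vanishes on a hyperplane of $\R^{n-1}$. So the projections $A(x)w$ of the vectors $b(x)$ to $\mf v_0^\perp$ lie on a real line. Since $b$ is close to the inclusion, the vectors $b(x)$ span $\C^{n-1}$ over $\C$. Hence $r\leqslant1$, and Theorem~\ref{criterion} applies. \EPf

{\em Proof of Theorem~\ref{knot}}. The first statement is Proposition~\ref{unip}, applied to the basis of meridian and longitude.

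The family $\rho_u$ of \cite[Section 3]{BPW}, derived from that of Ballas \cite{Ba}, is continuous in $u$, and $\rho_1$ is the hyperbolic representation. It preserves a Hermitian form which depends continuously on $u$ and has signature $(3,1)$ near $u=1$. A continuous change of basis thus gives representations into ${\rm SU}(3,1)$ tending to $\iota$. The image of the meridian is an upper-triangular matrix with ones on the diagonal for every $u$, so the first statement applies. \EPf

\section{Bending deformations}\label{bending}

\subsection{The general construction}

We recall the construction of \cite{JM}. A \emph{wall system} for $\Gamma<{\rm SO}^0(n,1)$ is a locally finite $\Gamma$-invariant family of disjoint hyperplanes of $\Hy^n_\R$, with a $\Gamma$-invariant co-orientation. We call the complementary components \emph{chambers}. The hypersurfaces in Theorem~\ref{bend} lift to a wall system.

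Choose an element $g_W\in G$ for each wall, with $g_{\gamma W}=\gamma g_W\gamma^{-1}$ for $\gamma\in\Gamma$. For chambers $C,C'$ put
$$g(C,C')=g_{W_1}^{\pm1}\cdots g_{W_j}^{\pm1},$$
where $W_1,\dots,W_j$ are the walls crossed in going from $C$ to $C'$, and the signs record the co-orientations. The dual graph of the walls is a tree. So for a base chamber $C_0$ the formula
$$\rho(\gamma)=g(C_0,\gamma C_0)\,\gamma$$
defines a representation. Changing $C_0$ conjugates it. On the stabilizer $\Gamma_C$ of a chamber, $\rho$ is conjugation by $g(C_0,C)$.

Let $P$ be the cusp group at $\xi$. The walls which meet a given horoball at $\xi$ but do not end at $\xi$ form finitely many $P$-orbits. So a small enough horoball meets only walls ending at $\xi$. If $C_0$ meets this horoball, only such walls occur in $\rho(p)$ for $p\in P$. Being disjoint, they are parallel vertical hyperplanes in the upper half-space (compare \cite{BM}). If there are none, then $P\subset\Gamma_{C_0}$.

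\subsection{Bending hyperbolic $n$-orbifolds into ${\rm SU}(n,1)$}

For $t\in\R^k$ and a wall $W$ over $\Sigma_j$, let $g_W$ be the complex reflection of angle $t_j$ in the complex hyperplane spanned by $W$. This defines $\rho_t$.

\medskip
{\em Proof of Theorem~\ref{bend}, first part}. At a cusp, choose coordinates in which the walls ending at $\xi$ are orthogonal to the last axis. Each corresponding $g_W$ lies in $NK$ and has rotational part ${\rm Diag}(1,\dots,1,e^{it_j})$. So a conjugate of $\rho_t(P_0)$ lies in $NK$, with rotational parts fixing a common hyperplane. By Theorem~\ref{criterion}, $\rho_t$ is strongly parabolic-preserving, discrete, faithful and geometrically finite for small $t$.

The remaining claims follow as in \cite{JM}. Every chamber $C$ is bounded by at least two walls. Otherwise it is a half-space, and a power of a suitable loxodromic element of $\Gamma$ moves a wall into it. The stabilizers of two such walls are lattices in distinct conjugates of ${\rm SO}^0(n-1,1)$. By Borel density and the maximality of $\mf{so}(n-1,1)$ in $\mf{so}(n,1)$, the group $\Gamma_C$ is Zariski-dense in ${\rm SO}^0(n,1)$. In particular its centralizer in ${\rm PU}(n,1)$ is trivial.

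Suppose that $h\in{\rm PU}(n,1)$ conjugates $\rho_t$ to $\rho_{t'}$. Restricting to $\Gamma_{C_0}$ gives $h=1$. Restricting to each $\Gamma_C$ shows that the elements $g(C_0,C)$ are the same for $t$ and $t'$. Hence $t=t'$ when both are small.

If $0<|t_j|<\pi$, take $C_0$ adjacent to a wall $W$ over $\Sigma_j$. The Lie algebra of the Zariski closure of $\rho_t(\Gamma)$ contains $\mf{so}(n,1)$ and $\Ad(g_W^{\pm1})\mf{so}(n,1)$. These differ, because $g_W$ does not preserve $\Hy^n_\R$. Since $\mf{so}(n,1)$ is maximal in $\mf{su}(n,1)$, the image is Zariski-dense. \EPf

\subsection{Examples in all dimensions}\label{arith}

{\em Proof of Theorem~\ref{bend}, second part}. We use congruence subgroups, in the manner of Millson \cite{Mi}. A cusped arithmetic lattice $\Gamma$ is commensurable with the integer orthogonal group of an integral bilinear form of signature $(n,1)$. Let $\Gamma(q)$ be the intersection of $\Gamma$ with the principal congruence subgroup of level $q$.

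Choose $e\in\Z^{n+1}$ with $a=\la e,e\ra>0$, and $q>2a$. Two vectors of the orbit $\Gamma(q)e$ have product congruent to $a$ mod $q$. This product is therefore at least $a$ or less than $-a$. So the corresponding hyperplanes are equal or disjoint, and no two of the vectors are opposite. Being integral, the vectors define a wall system. The wall stabilizers are arithmetic, hence have finite covolume.

Pick $k$ vectors of the orbit, and a multiple $q'$ of $q$ modulo which they are distinct. They give $k$ disjoint hypersurfaces in $\Hy^n_\R/\Gamma(q')$. \EPf

There are infinitely many commensurability classes of such lattices for each $n\geqslant3$. So Theorem~\ref{bend} strengthens \cite[Theorem 4]{BPW}.

\subsection{Bending the Bianchi orbifolds along the modular surface}

{\em Proof of Theorem~\ref{bianchi}}. As recalled in \cite{BPW}, for $d\neq1,3$ the modular surface is embedded and two-sided, and all cusps are tori. Theorem~\ref{bend} gives the statement for small $t$.

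Let $0<|t|<\pi$. The modular surface has a single end, so it enters only the standard cusp. Each of the other cusp groups stabilizes a chamber, as does each finite subgroup. These groups are thus sent to conjugates of themselves.

The standard cusp group is generated by translations $T,U$ with vectors $(a,0)$ and $(b_1,b_2)$, where $ab_2\neq0$. Here $T$ preserves the walls at $\infty$, and $U$ moves each to the next. Up to conjugation, $\rho_t(T)=T$ and $\rho_t(U)=RU$ with $R={\rm Diag}(1,e^{it})$. Apply Lemma~\ref{screw} in the second coordinate. The conjugation fixes $T$ and takes $RU$ to $T_{((b_1,0),v)}R$, with
$$v=\tfrac14b_2^2\cot(t/2)\neq0.$$
Hence $\rho_t(T^jU^k)$ has coordinates $((ja+kb_1,0),kv)$. So $\rho_t$ is proper on $\la T,U\ra$, and its non-trivial elements have parabolic image. \EPf

At $t=\pi$ we get $v=0$, and the cusp group no longer acts properly. This value should therefore also be excluded from \cite[Theorem 5]{BPW}.

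\section{Non-discrete deformations}\label{nondiscrete}

We construct counterexamples for four model pairs $Y\subset X$, where $n\geqslant2$:
\begin{center}
(I) $\Hy^n_\R\subset\Hy^{n+2}_\R$,\quad(II) $\Hy^n_\R\subset\Hy^{n+1}_\C$,\quad(III) $\Hy^n_\R\subset\Hy^n_\quat$,\quad(IV) $\Hy^1_\C\subset\Hy^2_\C$.
\end{center}

\subsection{Nearly elliptic parabolic elements}

\begin{lem}\label{path} Let $U\in\Gamma$ be unipotent and non-trivial. Let $\rho_{\theta,\varepsilon}$ be a continuous family of representations, defined for small $\theta>0$ and small $\varepsilon\geqslant0$, which tends to $\iota$ as $(\theta,\varepsilon)\to0$. Suppose that $\rho_{\theta,0}(U)$ is elliptic, and that $\rho_{\theta,\varepsilon}(U)$ is parabolic for $\varepsilon>0$. Then there is a continuous function $\varepsilon(\theta)\in(0,\theta]$ such that $\rho_{\theta,\varepsilon(\theta)}$ is non-discrete for all small $\theta$.
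\end{lem}

\Pf Choose $\gamma\in\Gamma$ moving the fixed point of $U$. If $\rho$ is close to $\iota$ and $\rho(U)$ is parabolic, then $\rho(\gamma)$ moves the fixed point of $\rho(U)$.

Fix a small $\theta$. The elliptic element $\rho_{\theta,0}(U)$ has positive powers arbitrarily close to the identity. So for some $k\geqslant1$ the images of $U^k$ and $\gamma U^k\gamma^{-1}$ both move $o$ by less than the Margulis constant. This remains true for parameters near $(\theta,0)$. When $\varepsilon>0$ these two images are parabolic with distinct fixed points, so they generate a group containing a non-abelian free group. By the Margulis lemma the representation is not discrete.

We have found an open set containing all points $(\theta,0)$, in which $\varepsilon>0$ implies non-discreteness. Let $\varepsilon(\theta)$ be the smaller of $\theta$ and half the distance from $(\theta,0)$ to its complement. \EPf

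For each model pair we now produce such a family, with two further properties:
\begin{itemize}
\item[(A)] $\rho_{\theta,\varepsilon}$ is strongly parabolic-preserving for $\varepsilon>0$;
\item[(B)] the rotational part of $\rho_{\theta,\varepsilon}(U)$ is conjugate to $\exp(\theta\Xi)$, for a fixed $\Xi\neq0$.
\end{itemize}

\subsection{Bending into ${\rm SO}(n+2,1)$, ${\rm SU}(n+1,1)$ and ${\rm Sp}(n,1)$}

Let $\Gamma$ be the principal congruence subgroup of level 4 in ${\rm SO}^0(n,1)\cap{\rm SL}(n+1,\Z)$, for the form $x_1^2+\dots+x_n^2-x_{n+1}^2$. It is torsion-free. Let $e$ be the first basis vector. As in Section~\ref{arith}, the orbit of $W_0=e^\perp$ is a wall system.

\begin{lem}\label{level4} The cusp groups of $\Gamma$ consist of translations, and $W_0$ ends at a cusp point. If a wall $W$ ends at the fixed point of $P$, then $P=P_W\times\la U\ra$. Here $P_W$ is the stabilizer of $W$ in $P$, and $U$ is a translation orthogonal to $W$ which moves each wall at that point to the next.
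\end{lem}

\Pf A cusp point is given by a primitive integral null vector $f$, which is fixed by $P$. Each element of $P$ acts on the definite lattice $(f^\perp\cap\Z^{n+1})/\Z f$ with finite order, and trivially mod 4. By Minkowski's lemma it acts trivially, so it is a translation.

Suppose that $e',e''\in\Gamma e$ are orthogonal to $f$. Since $f^\perp$ is positive semidefinite, $|\la e',e''\ra|\leqslant1$. This product is $1$ mod 4, so it equals $1$, and $e''-e'\in\R f$. As $e''\equiv e'$ mod 4, we get $e''\in e'+4\Z f$. The map
$$U(y)=y+4\la y,e'\ra f-4\la y,f\ra e'-8\la y,f\ra f$$
belongs to $\Gamma$. It is a translation orthogonal to the wall of $e'$, and it sends $e'$ to $e'+4f$. This gives the splitting. Taking $e'=e$ and $f=(0,\dots,0,1,1)$ shows that $W_0$ ends at a cusp point. \EPf

Define a compact group $Z$ as follows. In (I) and (II) it is ${\rm SO}(3)$, respectively ${\rm U}(2)$, acting on the span of $e$ and the new coordinates. In (III) it consists of the matrices ${\rm Diag}(q,q',\dots,q')$ with $q,q'$ unit quaternions. In each case $Z$ commutes with the stabilizer of $e$ in ${\rm O}(n,1)$. So for $g\in Z$ we may bend with $g_{\gamma W_0}=\gamma g\gamma^{-1}$.

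A cusp group at which no wall ends is sent to a conjugate of itself. For any other cusp we may assume that $W=W_0$. Up to conjugation, the bent representation is then the identity on $P_W$ and sends $U$ to $gU$. After conjugating by the stabilizer of $e$, we may use the same Heisenberg coordinates for all these cusps.

Write $z=(z',z'')$, where $z'\in\K^{n-2}$ and $z''$ lies in $\R^3$, $\C^2$ or $\quat$ respectively. Let $N''$ be the subgroup $z'=0$ of $N$. The group $P_W$ consists of real translations in $z'$, which commute with $Z$ and $N''$. The element $U\in N''$ is the translation by $\ell e$ for some $\ell>0$. We will choose $g=g_{\theta,\varepsilon}$ so that, for every $\ell>0$:
\begin{quote}
$gU$ is conjugate under $N''$ to $gV$, where $V\in N''$ commutes with $g$, and $V=1$ if and only if $\varepsilon=0$.
\end{quote}

(I) Let $g$ be the rotation by $\theta$ about a unit vector $a$ depending continuously on $\varepsilon$, with $\la a,e\ra=\varepsilon$. Then $V$ is the translation by $\ell\varepsilon a$.

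(II) Let $g=k\,{\rm Diag}(e^{i\theta},e^{-3i\theta})k^{-1}$, where $k$ is the real rotation with $k^{-1}e=(\sqrt s,\sqrt{1-s})$. By Lemma~\ref{screw}, $V$ is the vertical translation by
$$\frac{\ell^2}4\Big(s\cot\frac\theta2-(1-s)\cot\frac{3\theta}2\Big).$$
This vanishes for a single value $s(\theta)$, which is continuous in $\theta$ and tends to $\frac14$ as $\theta\to0$. Take $s=s(\theta)+\varepsilon$.

(III) The action of $g$ on $N''$ is $(z'',v)\mapsto(qz''q'^{-1},q'vq'^{-1})$. Take $q'=e^{i\theta}$ and $q=ke^{2i\theta}k^{-1}$, where $k^{-1}=\sqrt s+j\sqrt{1-s}$ with $s$ as in (II). Write $z''=k(y_1+jy_2)$ with $y_1,y_2\in\C$. Then $g$ acts on $(y_1,y_2)$ by ${\rm Diag}(e^{i\theta},e^{-3i\theta})$, and $U$ has coordinates $\ell(\sqrt s,\sqrt{1-s})$. The quotient of $N''$ by the plane $j\C\subset\im\quat$ is the Heisenberg group of (II), so the computation of (II) holds modulo $j\C$. On $j\C$ the element $g$ is a non-trivial rotation. A conjugation by a central element of $N''$ therefore removes the $j\C$-component. We obtain the same $V$ as in (II), in the direction $i$.

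\medskip
For $\varepsilon=0$ the element $gU$ is elliptic. For $\varepsilon>0$ the image of $P$ is conjugate to the group of elements $pV^kg^k$, with $p\in P_W$ and $k\in\Z$. The map $(p,k)\mapsto pV^k\in N$ is proper, so Lemma~\ref{spp} gives (A). Property (B) holds by construction, and $g\to1$ as $\theta\to0$.

\subsection{Deforming the thrice-punctured sphere group into ${\rm SU}(2,1)$}

Identify ${\rm SL}(2,\R)$ with ${\rm SU}(1,1)<{\rm SU}(2,1)$, and put
$$U=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad V_\tau=\begin{pmatrix}1&0\\-\tau&1\end{pmatrix}.$$
The lattice $\Gamma=\la U,V_2\ra$ is free, and its three cusp groups are generated by $U$, $V_2$ and $UV_2$.

In ${\rm U}(2,1)$ the element $UV_2$ has eigenvalues $-1,-1,1$ and is not diagonalizable. A nearby element $h$ has a simple eigenvalue near $1$, with a positive eigenvector. On the orthogonal complement $h$ acts as a non-scalar element of ${\rm U}(1,1)$. Let $f(h)$ be the value of ${\rm tr}^2/\det$ on this complement. The function $f$ is real and smooth, and $h$ is parabolic when $f(h)=4$. Now $f(UV_\tau)=(2-2\tau)^2$ has non-zero derivative at $\tau=2$. By the implicit function theorem there is a continuous function $\tau(U')$, defined for $U'$ near $U$, such that $\tau(U)=2$ and $U'V_{\tau(U')}$ is parabolic.

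Choose Heisenberg coordinates with $U=T_{(0,-1)}$. Let $R_\theta$ be the rotation by $\theta$, and set
$$U'=T_{(z,-1)}R_\theta,\qquad z=2\sqrt{(1+\varepsilon)\tan(\theta/2)}.$$
Then $U'\to U$ as $\theta\to0$, and Lemma~\ref{screw} gives $v'=\varepsilon$. Define $\rho_{\theta,\varepsilon}$ by $U\mapsto U'$ and $V_2\mapsto V_{\tau(U')}$. The element $U'$ is elliptic for $\varepsilon=0$. For $\varepsilon>0$ all three cusp generators have parabolic image, which gives (A). Property (B) is clear.

\subsection{Proof of Theorem~\ref{main}}

Cases 1--4 are Proposition~\ref{heis}, Theorem~\ref{criterion} and Proposition~\ref{lines}.

Consider a model pair. For $t>0$ put $\rho_t=\rho_{t,\varepsilon(t)}$, as in Lemma~\ref{path}. These representations are strongly parabolic-preserving and non-discrete.

It remains to define $\rho_t$ for $t\leqslant0$. In each model a circle group $\exp(\R\Xi')$ centralizes $H$ and fixes $Y$ pointwise. There is also a homomorphism $\psi:\Gamma\to\Z$ with $\psi(U)=1$. In (I)--(III) it is the signed count of walls crossed, and in (IV) the group $\Gamma$ is free on $U$ and $V_2$. Put $\rho_t(\gamma)=\gamma\exp(t\psi(\gamma)\Xi')$ for $t\leqslant0$. These representations act on $Y$ as $\Gamma$ does, so they are discrete and strongly parabolic-preserving.

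On each half of the path, the eigenvalues of $\Ad\rho_t(U)$ determine $t$ when it is small; for $t>0$ this is (B). The two halves are distinguished by discreteness. So $\rho_t$ is a deformation.

Next suppose that $Y\subset X'\subset X$, where $X'$ is totally geodesic and $Y\subset X'$ is a model pair. The subgroup of $G$ generated by the transvections of $X'$ is a finite cover of ${\rm Isom}^0(X')$. Replace $\Gamma$ by its preimage in $H$, and lift the path starting from the inclusion. Non-discreteness and the conditions of Lemma~\ref{spp} can be read in $X'$. The eigenvalues of $\Ad\rho_t(U)$ on $\mf g$ still determine $t$ on each half. So we obtain the required deformation in $G$.

Finally, let $Y\subset X$ be a pair which is neither excluded nor in cases 1--4. Then $Y=\Hy^n_\R$ has constant curvature, and one of the following holds.
\begin{itemize}
\item $Y$ has codimension at least 2 in a real hyperbolic space $X$, or in a $\K$-line of $X$. We use (I).
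\item $Y$ is totally real in $\Hy^m_\C$ with $m>n$. We use (II).
\item $Y$ is totally real in $\Hy^m_\quat$ or $\Hy^2_\oct$. We use (III).
\item $Y$ is a complex line in $\Hy^m_\C$ with $m\geqslant2$. We use (IV).
\end{itemize}
This completes the proof. \EPf

\begin{thebibliography}{BPW0}
\bibitem[AV]{AV} A. Andreotti, E. Vesentini, \emph{Carleman estimates for the Laplace--Beltrami equation on complex manifolds}, Publ. Math. IH\'ES 25 (1965).
\bibitem[Ba]{Ba} S. Ballas, \emph{Deformations of noncompact projective manifolds}, Algebr. Geom. Topol. 14 (2014).
\bibitem[BM]{BM} S. Ballas, L. Marquis, \emph{Properly convex bending of hyperbolic manifolds}, Groups Geom. Dyn. 14 (2020).
\bibitem[BPW0]{BPW0} S. Ballas, J. Paupert, P. Will, \emph{Rank 1 deformations of non-cocompact hyperbolic lattices}, arXiv:1702.00508.
\bibitem[BPW]{BPW} S. Ballas, J. Paupert, P. Will, \emph{Parabolic-preserving deformations of cusped hyperbolic lattices}, arXiv preprint, May 2026.
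\bibitem[BG]{BG} N. Bergeron, T. Gelander, \emph{A note on local rigidity}, Geom. Dedicata 107 (2004).
\bibitem[Bo1]{Bo1} B. Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).
\bibitem[Bo2]{Bo2} B. Bowditch, \emph{Spaces of geometrically finite representations}, Ann. Acad. Sci. Fenn. Math. 23 (1998).
\bibitem[CG]{CG} S. Chen, L. Greenberg, \emph{Hyperbolic spaces}, in Contributions to Analysis, Academic Press, 1974.
\bibitem[Co]{Co} K. Corlette, \emph{Archimedean superrigidity and hyperbolic geometry}, Ann. of Math. 135 (1992).
\bibitem[GR]{GR} H. Garland, M. S. Raghunathan, \emph{Fundamental domains for lattices in ($\R$-)rank 1 semisimple Lie groups}, Ann. of Math. 92 (1970).
\bibitem[GH]{GH} \'E. Ghys, P. de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.
\bibitem[Gui]{Gui} O. Guichard, \emph{D\'eformations de sous-groupes discrets de groupes de rang un}, thesis, Universit\'e Paris 7, 2004.
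\bibitem[GW]{GW} A. Guilloux, T. Weisman, \emph{Limits of limit sets in rank-one symmetric spaces}, arXiv:2407.04301.
\bibitem[JM]{JM} D. Johnson, J. Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987.
\bibitem[KP]{KP} I. Kim, P. Pansu, \emph{Local rigidity in quaternionic hyperbolic space}, J. Eur. Math. Soc. 11 (2009).
\bibitem[KM]{KM} V. Koziarz, J. Maubon, \emph{Harmonic maps and representations of non-uniform lattices of ${\rm PU}(m,1)$}, Ann. Inst. Fourier 58 (2008).
\bibitem[MM]{MM} Y. Matsushima, S. Murakami, \emph{On vector bundle valued harmonic forms and automorphic forms on symmetric Riemannian manifolds}, Ann. of Math. 78 (1963).
\bibitem[McM]{McM} C. McMullen, \emph{Hausdorff dimension and conformal dynamics I}, J. Differential Geom. 51 (1999).
\bibitem[MP]{MP} P. Menal-Ferrer, J. Porti, \emph{Twisted cohomology for hyperbolic three manifolds}, Osaka J. Math. 49 (2012).
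\bibitem[Mi]{Mi} J. Millson, \emph{On the first Betti number of a constant negatively curved manifold}, Ann. of Math. 104 (1976).
\bibitem[St]{St} D. Stowe, \emph{The stationary set of a group action}, Proc. Amer. Math. Soc. 79 (1980).
\bibitem[We]{We} T. Weisman, \emph{Dehn filling in semisimple Lie groups}, arXiv:2502.17592.
\bibitem[Wo]{Wo} J. Wolf, \emph{Elliptic spaces in Grassmann manifolds}, Illinois J. Math. 7 (1963).
\end{thebibliography}

\end{document}
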